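# Mixing rates of tempering for increasingly concentrating probability measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ have a density proportional to $\exp(-n\ell)$ with respect to a prior on $\mathbb R^d$. We study simulated and parallel tempering with plain random walk Metropolis updates as $n\to\infty$. Suppose that $\ell$ is real analytic near its compact set of global minimal points and stays away from its minimum elsewhere. Then both chains have relaxation time $o(n)$, however singular this set is and whatever other local minima exist. The exponent $1$ is the best one valid for all analytic potentials, and no dimension-independent exponent exists for $C^\infty$ potentials. If the minimal points form non-degenerate manifolds, simulated tempering has relaxation time of exact order $\log^2 n$. In contrast, every Metropolis–Hastings algorithm with Gaussian proposals has relaxation time at least of order $\sqrt n/\log n$ when the manifold is a sphere. The upper bounds also cover the posteriors of singular statistical models.

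## 1. Introduction

For a prior $\mu_0$ on $\mathbb R^d$ and a potential $\ell$, let
$$
\mu_n(\mathrm dx)=\frac1{Z_n}\exp(-n\ell(x))\,\mu_0(\mathrm dx),\qquad Z_n=\int \exp(-n\ell)\,\mathrm d\mu_0 .
$$
As $n$ grows, the mass of $\mu_n$ collects near the set $R$ of global minimal points. Hwang [14] identified the limit when $R$ consists of non-degenerate manifolds, and Hasenpflug, Rudolf and Sprungk [11] estimated the Wasserstein distance to it. One stated purpose of their estimates is the design of sampling methods that remain efficient for large $n$. We address this goal directly and ask how many evaluations of $\ell$ a standard Markov chain needs to sample from $\mu_n$.

The question has three sources.

- **Concentration robust sampling.** Rudolf and Sprungk [20] analyse Hessian-based Metropolis–Hastings algorithms for measures concentrating at a point or along a linear subspace. They leave nonlinear manifolds open and expect that local Hessians will be required there.
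- **Singular models.** For neural networks, mixtures and matrix factorizations, $R$ is typically not a manifold and the posterior is not asymptotically normal [24]. Complexity bounds based on asymptotic normality, such as [3], then do not apply.
- **Energy barriers.** Simulated annealing reaches the limit measure only under logarithmic cooling [6, 13]. Tempering is meant to avoid this. Polynomial bounds are known for mixture models and for non-degenerate wells [8, 22, 25].

We consider simulated tempering (ST) [18] and parallel tempering (PT) [9] in their simplest form. The inverse temperature doubles from level to level, and the spatial updates are isotropic random walk Metropolis steps. Each step uses at most one new value of $\ell$ and no derivatives. We require a prior, a comparison and a tail condition, see Assumption 3.1. The comparison condition asks only that $\ell$ agrees near $R$ with a model potential $V$, up to constant factors and an error of order $1/n$.

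Write $\tau$ for the relaxation time, that is, the inverse spectral gap. Theorem 3.3 states that for **every** analytic or piecewise analytic $V$ there is a $q<\infty$ with
$$
\tau_{\rm ST},\ \tau_{\rm PT}\le n^{1-2/q+o(1)} .\tag{1.1}
$$
For isolated minima, $q$ is the growth exponent of $V$. In the manifold setting of [11], Theorem 3.4 gives
$$
\tau_{\rm ST}\asymp\log^2 n,\qquad \tau_{\rm PT}\le(\log n)^{O(1)} .\tag{1.2}
$$
Proposition 3.6 shows that the exponent in (1.1) is attained for every even $q$, and that analyticity cannot be replaced by smoothness. It also shows that no choice of position-dependent Gaussian proposals is concentration robust on a sphere. Local Hessians therefore do not suffice for such proposals, and by (1.2) they are not needed if logarithmic factors are accepted.

The proofs rest on a coupling of all temperature levels. We carry a sample of $\mu_n$ up to the prior along a random path whose law at each level is dominated by the Gibbs measure of that level. For manifolds this is the coupling of [11] run backwards. For singular sets the path is built in the coordinates of a resolution of singularities.

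Section 2 introduces the chains and these coordinates. Section 3 contains the main results, their optimality, examples, related work and the two main proofs. Auxiliary statements are proved in the appendix.

## 2. Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for closed balls, $|E|$ for Lebesgue measure and $\nu\wedge\nu'$ for the minimum of two measures. Let $D\subseteq\mathbb R^d$ be closed and convex with non-empty interior. Let $\mu_0$ be a probability measure on $D$ with Lebesgue density $\pi_0$, and let $\ell\colon D\to\mathbb R$ be measurable and bounded below. We use $\mu_\beta$ and $Z_\beta$ for all real $\beta\ge0$.

### 2.1 Relaxation time

For a transition kernel $P$ that is reversible with respect to $\Pi$, put
$$
\mathcal E_P(f)=\frac12\iint (f(x)-f(x'))^2P(x,\mathrm dx')\,\Pi(\mathrm dx),\qquad 
\tau(P)=\sup_f\frac{\operatorname{Var}_\Pi f}{\mathcal E_P(f)} .
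$$
The supremum is over bounded measurable $f$ with positive variance. If the initial law is at most $M\Pi$, then after $t$ steps the lazy chain $(I+P)/2$ is within total variation distance
$$
\sqrt M\exp(-t/(2\tau(P)))\tag{2.1}
$$
of $\Pi$.

### 2.2 Tempering chains

For $n\ge2$ let $L=\lceil\log_2n\rceil$, $\beta_0=0$ and
$$
\beta_j=2^{j-L}n,\qquad h_j=\beta_j^{-1/2},\qquad 1\le j\le L .
$$
Thus $2^{j-1}<\beta_j\le 2^j$. Let $\nu_j=\mu_{\beta_j}$, with Lebesgue density $\rho_j$.

The kernel $P_0$ draws a fresh sample from $\mu_0$. For $j\ge1$, $P_j$ is the Metropolis kernel for $\nu_j$ with proposal $\mathcal N(x,h_j^2I)$. The Dirichlet forms are $\mathcal E_0(g)=\operatorname{Var}_{\nu_0}g$ and
$$
\mathcal E_j(g)=\frac12\iint (g(x)-g(x'))^2\min\{\rho_j(x),\rho_j(x')\}\,\varphi_{h_j}(x-x')\,\mathrm dx\,\mathrm dx',\tag{2.2}
$$
where $\varphi_h$ is the density of $\mathcal N(0,h^2I)$.

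*Simulated tempering* uses weights $w_j>0$ and targets the measure $p_j\nu_j(\mathrm dx)$ on pairs $(x,j)$, where $p_j\propto w_jZ_{\beta_j}$ and $\sum_jp_j=1$. With probability $1/2$ it applies $P_j$ to $x$. Otherwise it proposes $j\pm1$ with equal probability and applies the Metropolis rule. For $f_j=f(\cdot,j)$,
$$
\mathcal E_{\rm ST}(f)=\frac12\sum_{j=0}^Lp_j\mathcal E_j(f_j)+\frac14\sum_{j=1}^L\int(f_j-f_{j-1})^2\,\mathrm d(p_j\nu_j\wedge p_{j-1}\nu_{j-1}).\tag{2.3}
$$

*Parallel tempering* needs no weights and targets $\Pi=\nu_0\otimes\dots\otimes\nu_L$. With probability $1/2$ it applies $P_j$ to a uniformly chosen coordinate $j$. Otherwise it chooses $j\ge1$ uniformly, proposes the transposition $T_j$ of the coordinates $j-1$ and $j$, and applies the Metropolis rule. Hence
$$
\mathcal E_{\rm PT}(f)=\frac1{2(L+1)}\sum_{j=0}^Le_j^2+\frac1{4L}\sum_{j=1}^Ls_j^2 .\tag{2.4}
$$
Here $e_j^2$ is the form $\mathcal E_j$ applied in coordinate $j$ and integrated over the other coordinates, and $s_j^2=\int(f-f\circ T_j)^2\,\mathrm d(\Pi\wedge\Pi\circ T_j)$.

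### 2.3 Monomial framework

Let $U\subset\mathbb R^d$ be bounded and open, and let $V\colon\overline U\to[0,\infty)$ be continuous. We assume that $R=\{x\in D\cap\overline U: V(x)=0\}$ is non-empty and contained in $U$. Put
$$
S(t)=\{x\in D\cap U: V(x)\le t\},\qquad S_j=S(h_j^2).
$$
These sets have positive volume and shrink to $R$ as $t\to0$.

We call $(D,V)$ *piecewise analytic* if two conditions hold. First, $D$ is defined by finitely many inequalities $s\ge0$ with $s$ real analytic on $\mathbb R^d$; the case $D=\mathbb R^d$ is allowed. Second, there are finitely many real analytic functions on a neighbourhood of $\overline U$ such that at every point $V$ agrees with one of them.

A *monomial atlas of order* $q\ge2$ is a finite family of $C^1$ maps $\Phi_\alpha\colon[0,1]^d\to D\cap U$, injective on $(0,1)^d$, with exponents $a=a(\alpha)\ne0$ and $b=b(\alpha)$ in $\mathbb N_0^d$, such that:

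1. for small $t$, the sets $\Phi_\alpha((0,1)^d)$ cover $S(t)$ up to a null set;
2. $V(\Phi_\alpha(u))\asymp u^a$ and $|\det D\Phi_\alpha(u)|\asymp u^b$;
3. $u_l\|\partial_l\Phi_\alpha(u)\|\le C(u^a)^{1/q}$ whenever $a_l>0$ and $u_l\le2\min\{u_{l'}:a_{l'}>0\}$.

**Lemma 2.1.** *Let $(D,V)$ be piecewise analytic with $|R|=0$. Then there is a monomial atlas of some finite order. If $R$ is finite and $V\ge c\operatorname{dist}(\cdot,R)^q$ on $D\cap U$ with $q\ge2$, there is one of order $q$.*

This is a consequence of Hironaka's theorem, see Appendix A.4.

## 3. Relaxation time estimates

### 3.1 Main results and assumptions

**Assumption 3.1.** Let $U$, $V$ and $R$ be as in Section 2.3, with $\sqrt V$ Lipschitz on $\overline U$. For some $\kappa\ge1$ the following hold.

- **(P)** *Prior condition:* $\kappa^{-1}\le\pi_0\le\kappa$ on $D\cap U$.
- **(C)** *Comparison condition:* $\kappa^{-1}V-\kappa/n\le\ell\le\kappa V+\kappa/n$ on $D\cap U$.
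- **(T)** *Tail condition:* $\ell\ge\kappa^{-1}-\kappa/n$ on $D\setminus U$.
- **(W)** *Weight condition, for ST only:* $p_j\ge1/(\kappa(L+1))$ for all $j$.

From now on $c$, $C$ and the constants in $\asymp$ are positive and depend only on $D$, $U$, $V$, $\kappa$ and the chosen atlas. They never depend on $n$, and they may change from line to line.

**Remark 3.2.** The potential $\ell$ may depend on $n$, may be discontinuous and may have any number of local minima. If $\ell\ge0$ is analytic near its compact zero set and bounded away from zero outside each neighbourhood of that set, take $V=\ell$. The Lipschitz requirement is then automatic, because a non-negative $C^2$ function satisfies $\|\nabla V\|^2\le CV$ locally. Condition (W) holds if the numbers $Z_{\beta_j}$ are known up to a constant factor.

**Theorem 3.3.** *Let Assumption 3.1 hold and let $(D,V)$ be piecewise analytic. Let $q$ be the order of a monomial atlas, or $q=2$ if $|R|>0$. Then for all $n\ge2$,*
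$$
\tau_{\rm ST}\le C\,n^{1-2/q}L^{2d+2},\qquad \tau_{\rm PT}\le n^{1-2/q}\exp\big(C\log^2(2L)\big).
$$
*In particular, both relaxation times are $o(n)$.*

For quadratic growth the polynomial factor disappears, and no analyticity is needed.

**Theorem 3.4.** *Let Assumption 3.1 hold with $V=\operatorname{dist}(\cdot,R)^2$. Suppose that $R$ is a finite union of compact sets $R_\alpha$, each carrying a probability measure $\sigma_\alpha$ with*
$$
\sigma_\alpha(B(u,r))\asymp r^{k_\alpha},\qquad u\in R_\alpha,\quad 0<r\le1 .\tag{3.1}
$$
*Then for all $n\ge2$,*
$$
cL^2\le\tau_{\rm ST}\le CL^2,\qquad\tau_{\rm PT}\le(2L)^C .
$$
*Moreover, $Z_{\beta_j}\asymp\beta_j^{-(d-k)/2}$ for $j\ge1$, where $k=\max_\alpha k_\alpha$.*

Condition (3.1) holds for points and for compact $C^1$ manifolds, with or without boundary. The $R_\alpha$ may intersect and may have different dimensions.

No warm start is needed for simulated tempering.

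**Corollary 3.5.** *Under the assumptions of either theorem, let $0<\delta<1$ and start lazy ST at level $0$ with a draw from $\mu_0$. After $t\ge C\tau_{\rm ST}\log(2L/\delta)$ steps the chain is at level $L$ with probability at least $c/L$. Conditionally on this event, its position is within $\delta$ of $\mu_n$ in total variation.*

*Proof.* By (W), the bound (2.1) applies with $M=\kappa(L+1)$. It makes the distance to stationarity at most $\delta p_L/2$. Conditioning on level $L$ multiplies this distance by at most $2/p_L$. ∎

### 3.2 On the optimality of the estimates

In the next statement the prior is uniform on $D$, and (W) is assumed for ST. The proof is in Appendix A.3.

**Proposition 3.6.**

**(a)** *Let $q\ge2$ be even, let $D$ be the product of the unit balls of $\mathbb R^2$ and $\mathbb R^q$, and let $\ell(x,z)=\|x\|^2+\|z\|^q$. Then*
$$\tau_{\rm PT}\ge c\,n^{1-2/q},\qquad \tau_{\rm ST}\ge c\,n^{1-2/q}/L .
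$$
*This remains true for arbitrary step sizes $h_j$ and arbitrary ladders $0=\beta_0<\dots<\beta_L=n$.*

**(b)** *For every $d>8$ there is a $C^\infty$ function $\ell\ge0$ with exactly three zeros, with $D$ a ball, such that $\tau_{\rm ST},\tau_{\rm PT}\ge n^{(d-8)/64-o(1)}$ along a sequence $n\to\infty$.*

**(c)** *Let $d\ge2$, $D=B(0,2)$ and $\ell(x)=(\|x\|-1)^2/2$. Every Metropolis–Hastings kernel for $\mu_n$ with proposals $\mathcal N(m(x),\Sigma(x))$ has relaxation time at least $c\sqrt n/\log n$. Here $m$ and $\Sigma\succ0$ are arbitrary measurable functions, which may depend on $n$.*

By Lemma 2.1 the potential in (a) has an atlas of order $q$, so the exponent in Theorem 3.3 is attained. Letting $q\to\infty$ shows that no exponent below $1$ holds for all polynomials. Part (c) includes Metropolis-adjusted Langevin and stochastic Newton algorithms with any position-dependent preconditioner.

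We do not claim that the order of an atlas gives the exact exponent for each individual potential, or that the logarithmic factors for PT are optimal. The constants are not explicit and may be exponentially large in $d$.

### 3.3 Illustrative scenarios

**Example 3.7** *(Non-degenerate manifolds).* Let $\ell$ satisfy the assumptions of [11], with a probability measure as prior. Then $\ell\asymp\operatorname{dist}(\cdot,R)^2$ near $R$, so Theorem 3.4 applies with the explicit weights $w_0=1$ and $w_j=\beta_j^{(d-k)/2}$. This includes the volcano density of Proposition 3.6(c).

By [11], the limit measure $\mu$ satisfies $W^1(\mu_n,\mu)\le Cn^{-1/2}$. Take $n=\lceil\varepsilon^{-2}\rceil$ and $\delta=\varepsilon$ in Corollary 3.5, and repeat the run until it ends at level $L$. The output is within $O(\varepsilon)$ of $\mu$ in the Wasserstein distance of the metric $\min\{1,\|x-x'\|\}$. The expected number of evaluations is $O(\log^4(1/\varepsilon))$.

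**Example 3.8** *(Degenerate minima).* Let $\ell\ge0$ be smooth, satisfy the tail condition and have finitely many zeros $x^*$. Suppose that $\ell\ge c\|x-x^*\|^q$ near each of them, for an integer $q\ge2$; see [5] for such potentials. Near $x^*$, $\ell$ is comparable to its Taylor polynomial of degree $q$, which we take as $V$. Theorem 3.3 gives the bound $n^{1-2/q+o(1)}$ in every dimension.

**Example 3.9** *(Inverse problems and neural networks).* Let $D$ be a box, $U\supset D$, and let $\pi_0$ be bounded above and below on $D$. Suppose that $y=G(x^\dagger)+n^{-1/2}\eta$ with $x^\dagger\in D$. Here $G$ is Lipschitz and agrees at each point with one of finitely many analytic maps. For instance, $x$ may be the weight vector of a ReLU network and $G(x)$ its outputs at finitely many inputs. With $\ell=\|G-y\|^2/2$ and $V=\|G-G(x^\dagger)\|^2$ we have
$$
V/4-\|\eta\|^2/(2n)\le\ell\le V+\|\eta\|^2/n .
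$$
So Theorem 3.3 applies, without any identifiability or rank condition on $G$.

**Example 3.10** *(Singular statistical models).* Keep $D$, $U$ and $\pi_0$ as before, and consider $n$ independent observations from a model with true parameter $x^\dagger\in D$. Let $\ell$ be the averaged negative log-likelihood ratio relative to $x^\dagger$. Let $V$ be its expectation, the Kullback–Leibler divergence, and assume that $V$ is analytic and non-negative near $\overline U$. Suppose that
$$
|\ell-V|\le\Xi_n\sqrt{V/n}\quad\text{on }D,
$$
with $\Xi_n$ bounded in probability. This follows from Watanabe's standard form of the likelihood under his fundamental condition [24, Chapter 6]. Then $|\ell-V|\le V/2+\Xi_n^2/(2n)$, so (C) holds with a $\kappa$ that is bounded in probability. Consequently, PT for the actual random posterior satisfies $\tau_{\rm PT}/n\to0$ in probability.

### 3.4 Comments to related results

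*Concentrating measures.* Laplace-based methods are robust for a unique non-degenerate minimum [21], and [20] also treats linear subspaces. Random walk Metropolis on ridged densities is studied in [4], and manifold lifting is proposed in [2]. A robust spectral gap in the sense of [20] means a lower bound independent of $n$. Theorem 3.4 achieves this on nonlinear manifolds up to the factor $\log^2n$.

*Tempering.* Madras and Zheng [17] and Woodard, Schmidler and Huber [25, 26] analyse tempering by partitioning the state space into modes. Condition (3.2) below is a pathwise version of the overlap and persistence conditions of [25]. Ge, Lee and Risteski [8] treat mixtures of translates of a strongly log-concave density, and also estimate the weights. For non-degenerate wells, Han, Iyer and Slepčev [10] prove polynomial complexity of sequential Monte Carlo. Son [22] proves spectral gap bounds of polynomial order $11$ and $12$ for tempering with harmonically spaced temperatures. Our comparison arguments are of canonical path type [7], and the bisection used for PT follows an idea of Lee and Shen [16].

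*Singular potentials.* The use of resolution of singularities for Laplace integrals is classical [1, 24]. Nagata and Watanabe [19] use it to compute limiting swap acceptance rates, which by themselves do not bound the mixing time. Recent work on Langevin diffusions concerns the motion along a singular zero set [15] and transitions between two singular wells [23]. We are not aware of an earlier bound with a dimension-independent exponent for tempering on general analytic potentials.

### 3.5 Proof of Theorem 3.3

We first state two auxiliary results. Let $A\ge1$ and $K\ge0$. An *$(A,K)$-ascent from level* $j\ge1$ is a random sequence $\omega_j,\omega_{j-1},\dots,\omega_0$ in $D$ with $\omega_j\sim\nu_j$ such that, for $1\le i\le j$ and all bounded measurable $g$,
$$
\operatorname{Law}(\omega_{i-1})\le A\,(\nu_i\wedge\nu_{i-1}),\tag{3.2}
$$
$$
\mathbb E\,\big(g(\omega_i)-g(\omega_{i-1})\big)^2\le K\,\mathcal E_i(g).\tag{3.3}
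$$
One should think of a particle that moves at level $i$ from $\omega_i$ to $\omega_{i-1}$ and then passes to level $i-1$. The sequence need not be Markovian.

**Lemma 3.11.** *If there is an $(A,K)$-ascent from every level, then*
$$
\tau_{\rm ST}\le CL^2(A+K),\qquad \tau_{\rm PT}\le CL^3(4A)^{\lceil\log_2L\rceil+1}(A+K).
$$

The second lemma reduces the construction of ascents to the geometry of the sets $S_j$.

**Lemma 3.12.** *Let Assumption 3.1 hold and suppose that*
$$
|S(2t)|\le C|S(t)|,\qquad t>0.\tag{3.4}
$$
*Then $Z_{\beta_j}\asymp|S_j|$ for $j\ge1$.*

*Suppose in addition that there are constants $i_0,c_0\ge1$ independent of $n$, and numbers $A_0\ge1$ and $N\in\mathbb N$, with the following property. For each $j$ with $i_0\le j\le L$ there are random points $y_j,\dots,y_{i_0}$, with $y_j$ uniform on $S_j$. For $i_0<i\le j$, the points $y_i$ and $y_{i-1}$ are joined by random points $y_i=\xi_0,\xi_1,\dots,\xi_N=y_{i-1}$ satisfying*
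$$
\xi_s\in S(c_0h_i^2),\qquad \|\xi_s-\xi_{s-1}\|\le c_0h_i,\qquad \operatorname{Law}(\xi_s)\le \frac{A_0}{|S_i|}\,\mathrm dx .\tag{3.5}
$$
*Then there is a $(CA_0,CA_0N^2)$-ascent from every level.*

The lemmas are proved in Appendices A.1 and A.2.

*Proof of Theorem 3.3.* If $|R|>0$, then $Z_\beta\asymp1$ for $0\le\beta\le n$. Since $\ell\ge-\kappa/n$, this gives $\nu_j\le C\nu_i$ for $i\le j$. Constant sequences are therefore $(C,0)$-ascents, and Lemma 3.11 applies. Now let $|R|=0$ and fix an atlas of order $q$.

*1. Volumes.* For each chart put
$$
v_\alpha(t)=\int_{(0,1)^d}u^b\,\mathbb 1_{\{u^a\le t\}}\,\mathrm du .
$$
Halving a coordinate $u_l$ with $a_l>0$ shows that $v_\alpha(t/2)\ge2^{-b_l-1}v_\alpha(t)$. Hence $|S(t)|\asymp\sum_\alpha v_\alpha(t)$ for small $t$, and (3.4) follows.

Let $\lambda$ be the minimum of $(b_l+1)/a_l$ over all charts and all $l$ with $a_l>0$. For a minimizing pair $(\alpha,l)$, the region $u_l\le t^{1/a_l}$ gives $v_\alpha(t)\ge ct^\lambda$ for $t\le1$. For every chart and $0<s<\lambda$,
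$$
v_\alpha(t)\le t^s\int u^{b-sa}\,\mathrm du\le t^s(1-s/\lambda)^{-d}.
$$
Taking $s=\lambda L/(L+1)$ and using $\beta_i\le2^L$, we obtain
$$
c\beta_i^{-\lambda}\le|S_i|\le CL^d\beta_i^{-\lambda},\qquad1\le i\le L.\tag{3.6}
$$

*2. The path.* Take $i_0$ so large that the charts cover $S_{i_0}$ up to a null set, and let $y_j$ be uniform on $S_j$. Let $\alpha$ be the first chart with $y_j\in\Phi_\alpha((0,1)^d)$, and put $u=\Phi_\alpha^{-1}(y_j)$. Then $u^a\le C/\beta_j$. On the event that chart $\alpha$ is chosen, $u$ has density at most $Cu^b/|S_j|$.

For $r\in[0,\infty)^d$ write $2^ru=(2^{r_l}u_l)_l$. We define $r^{(j)},\dots,r^{(i_0)}\in\mathbb N_0^d$, starting from $r^{(j)}=0$.

- If $\langle a,r^{(i)}\rangle>j-i$, put $r^{(i-1)}=r^{(i)}$.
- Otherwise, among the indices $l$ with $a_l>0$, take the first one at which $2^{r^{(i)}}u$ is smallest. Obtain $r^{(i-1)}$ by increasing that entry of $r^{(i)}$ by one.

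By induction,
$$
j-i\le\langle a,r^{(i)}\rangle\le j-i+\max_la_l,\qquad\text{and so}\qquad (2^{r^{(i)}}u)^a\le C/\beta_i .\tag{3.7}
$$
The coordinate being doubled is thus at most $(C/\beta_i)^{1/(a_1+\dots+a_d)}$. This is less than $1/2$ if $i_0$ is large, so all points stay in $(0,1)^d$.

Set $y_i=\Phi_\alpha(2^{r^{(i)}}u)$ and $N=\lceil n^{1/2-1/q}\rceil$. For fixed $i$ and $0\le s\le N$, define
$$
\xi_s=\Phi_\alpha(2^ru),\qquad r=r^{(i)}+\frac sN\big(r^{(i-1)}-r^{(i)}\big).
$$
By (3.7), $V(\xi_s)\le C/\beta_i$. Property 3 of the atlas applies along the whole doubling segment and gives
$$
\|\xi_s-\xi_{s-1}\|\le C\beta_i^{-1/q}/N\le C\beta_i^{-1/2}.
$$

*3. Densities.* For fixed $\alpha$, $i$ and $s$, the vector $r$ takes at most $(d+1)(L+1)^d$ values. For each of them, the map $u\mapsto2^ru$ sends the measure $u^b\,\mathrm du$ to $2^{-\sum_l(b_l+1)r_l}u^b\,\mathrm du$. The definition of $\lambda$ and (3.7) give
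$$
\sum_l(b_l+1)r_l\ge\lambda\langle a,r\rangle\ge\lambda(j-i).
$$
Moreover, $\Phi_\alpha$ sends $u^b\,\mathrm du$ to a measure with bounded Lebesgue density. Summing over $\alpha$ and $r$ and using (3.6), we find that $\xi_s$ has density at most
$$
\frac{CL^d\,2^{-\lambda(j-i)}}{|S_j|}\le CL^d\beta_i^{\lambda}\le\frac{CL^{2d}}{|S_i|}.
$$
So (3.5) holds with $A_0=CL^{2d}$ and $N^2\le4n^{1-2/q}$. Lemmas 3.12 and 3.11 give both bounds. ∎

### 3.6 Proof of Theorem 3.4

*1. Volumes.* By convexity, $|D\cap B(u,r)|\asymp r^d$ for $u\in R$ and $r\le1$. Fubini's theorem then gives
$$
\int_D\sigma_\alpha(B(x,r))\,\mathrm dx\asymp r^d .
$$
Apply this with radii $r$ and $2r$. By (3.1), the $r$-neighbourhood of $R_\alpha$ in $D$ has volume of order $r^{d-k_\alpha}$. Hence $|S_i|\asymp h_i^{d-k}$ and (3.4) holds. Lemma 3.12 yields the claim on $Z_{\beta_j}$.

*2. The path.* Let $i_0$ be large and let $y_j$ be uniform on $S_j$. Let $\alpha$ be the first index with $\operatorname{dist}(y_j,R_\alpha)\le h_j$. Draw $u$ from $\sigma_\alpha$ conditioned on $B(y_j,2h_j)$, a ball of $\sigma_\alpha$-measure at least $ch_j^{k_\alpha}$. On the event that $\alpha$ is chosen, $u$ has density with respect to $\sigma_\alpha$ at most
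$$
\frac{Ch_j^d}{|S_j|\,h_j^{k_\alpha}}\le Ch_j^{k-k_\alpha}.
$$
Given $u$, draw $y_i$ uniformly from $D\cap B(u,h_i)$ for $i_0\le i<j$. The density of $y_i$ at $x$ is at most
$$
C\sum_\alpha h_j^{k-k_\alpha}h_i^{-d}\,\sigma_\alpha(B(x,h_i))\le Ch_i^{k-d}\le C/|S_i| ,
$$
because $h_j\le h_i$ and $k_\alpha\le k$. Also $y_i\in S_i$ and $\|y_i-y_{i-1}\|\le4h_i$. So (3.5) holds with $N=1$ and $A_0=C$, and the two lemmas give the upper bounds.

*3. The lower bound.* For $f(x,j)=j$ we have $\mathcal E_{\rm ST}(f)\le1/2$. By (W), the variance of $f$ is at least $cL^2$. ∎

## Appendix

### A.1 Ascents control the relaxation time: Proof of Lemma 3.11

*Simulated tempering.* Let $\bar f=\int f_0\,\mathrm d\nu_0$. Along an ascent from level $j$,
$$
f_j(\omega_j)-\bar f=\sum_{i=1}^j\big[f_i(\omega_i)-f_i(\omega_{i-1})\big]+\sum_{i=1}^j(f_i-f_{i-1})(\omega_{i-1})+\big[f_0(\omega_0)-\bar f\big].
$$
The Cauchy–Schwarz inequality, (3.2) and (3.3) give
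$$
\int(f_j-\bar f)^2\,\mathrm d\nu_j\le(2L+1)(A+K)\Big[\sum_{i=0}^L\mathcal E_i(f_i)+\sum_{i=1}^L\int(f_i-f_{i-1})^2\,\mathrm d(\nu_i\wedge\nu_{i-1})\Big].
$$
The same bound is trivially true for $j=0$. By (2.3) and (W), the bracket is at most $CL\,\mathcal E_{\rm ST}(f)$. Averaging over $j$ with the weights $p_j$ proves the first claim.

*Parallel tempering.* Fix a bounded measurable $f$ and let $X\sim\Pi$ be independent of all ascents. Write $f[i{:}y,\,k{:}z]$ for $f(X)$ with the coordinates $i$ and $k$ replaced by $y$ and $z$. For $i<k$ define
$$
\Delta_{i,k}=\sup\big\|f[i{:}\omega_i',\,k{:}\omega_k]-f[i{:}\omega_i,\,k{:}\omega_k']\big\|_{L^2}.
$$
The supremum is over independent $(A,K)$-ascents $\omega,\omega'$ starting at levels $\ge k$.

Every ascent satisfies $\operatorname{Law}(\omega_l)\le A\nu_l$. We use the following consequence repeatedly: replacing a further coordinate $X_l$ by the point $\omega_l$ of an independent ascent multiplies an $L^2$ norm by at most $\sqrt A$.

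*1. Adjacent levels.* In the coordinates $(k-1,k)$ we pass through
$$
(\omega'_{k-1},\omega_k)\to(\omega'_{k-1},\omega_{k-1})\to(\omega_{k-1},\omega'_{k-1})\to(\omega_{k-1},\omega'_k).
$$
By (3.3), the first and the last move each change $f$ by at most $\sqrt{AK}\,e_k$ in $L^2$. By (3.2), the law of $(\omega'_{k-1},\omega_{k-1})$ is at most $A^2$ times each of $\nu_{k-1}\otimes\nu_k$ and $\nu_k\otimes\nu_{k-1}$. So the middle move contributes at most $As_k$, and
$$
\Delta_{k-1,k}\le2\sqrt{AK}\,e_k+As_k .
$$

*2. Bisection.* Let $i<l<k$. Take a third independent ascent $\omega''$ from level $l$, and let $\omega''_l\sim\nu_l$ play the role of $X_l$. In the coordinates $(i,l,k)$ we pass through
$$
(\omega'_i,\omega''_l,\omega_k)\to(\omega''_i,\omega'_l,\omega_k)\to(\omega''_i,\omega_l,\omega'_k)\to(\omega_i,\omega''_l,\omega'_k).
$$
Each move exchanges two ascents, while the third occupies the remaining coordinate. Hence
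$$
\Delta_{i,k}\le\sqrt A\,(2\Delta_{i,l}+\Delta_{l,k}).
$$
Choose $l$ in the middle and iterate. With $m=\lceil\log_2L\rceil$ this gives, for all $j\ge1$,
$$
\Delta_{0,j}\le(2\sqrt A)^m\sum_{k=1}^L\Delta_{k-1,k}.
$$

*3. Conclusion.* Let $v_j$ be the variance of $f$ in coordinate $j$, averaged over the other coordinates. Then $v_0=e_0^2$. For $j\ge1$, take independent ascents $\omega,\omega'$ from level $j$. In the coordinates $(0,j)$ we pass through
$$
(X_0,\omega_j)\to(\omega_0',\omega_j)\to(\omega_0,\omega'_j)\to(X_0,\omega_j').
$$
This shows that $\sqrt{2v_j}\le2\sqrt{2A}\,e_0+\Delta_{0,j}$. By the Efron–Stein and Cauchy–Schwarz inequalities,
$$
\operatorname{Var}_\Pi f\le\sum_{j=0}^Lv_j\le CL^2(4A)^{m+1}(A+K)\Big(\sum_{k=0}^Le_k^2+\sum_{k=1}^Ls_k^2\Big).
$$
Now use (2.4). ∎

### A.2 Construction of ascents: Proof of Lemma 3.12

Let $\widetilde V=V$ on $D\cap U$ and $\widetilde V=1$ on $D\setminus U$. Then $\ell\ge\widetilde V/\kappa-\kappa/n$ on all of $D$.

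*1. Normalizing constants.* On $S_i$ we have $\beta_i\ell\le2\kappa$, so $Z_{\beta_i}\ge c|S_i|$. Conversely, (3.4) gives $|S_i|\ge C^{-i}$ and
$$
Z_{\beta_i}\le C\Big(|S_i|+\sum_{r\ge0}e^{-2^r/\kappa}|S(2^{r+1}h_i^2)|+e^{-\beta_i/\kappa}\Big)\le C|S_i| .
$$
Thus $Z_{\beta_i}\asymp|S_i|$, and $Z_{\beta_i}\le C^{j-i}Z_{\beta_j}$ for $0\le i\le j$. Two consequences will be used. First, since $\beta_j-\beta_i\ge\beta_j/2$,
$$
\frac{\mathrm d\nu_j}{\mathrm d\nu_i}\le C^{j-i}\exp\big(-\beta_j\widetilde V/(2\kappa)\big),\qquad0\le i<j .\tag{A.1}
$$
Second, for every fixed $c_1$ there is a $c>0$ such that
$$
\min\{\rho_i,\rho_{i-1}\}\ge c/|S_i|\quad\text{on }S(c_1h_i^2),\qquad i\ge1 .\tag{A.2}
$$

*2. Short moves.* We may increase $i_0$ by truncating the paths. We claim that for $i>i_0$, two consecutive points $\xi,\xi'$ in (3.5) satisfy
$$
\mathbb E\,(g(\xi)-g(\xi'))^2\le CA_0\,\mathcal E_i(g).\tag{A.3}
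$$
Fix a ball contained in $D$, let $\zeta$ be uniform on it and independent of $(\xi,\xi')$, and put $\xi''=(1-h_i)\xi+h_i\zeta$. Then $\xi''\in D$ and $\|\xi''-\xi\|\le Ch_i$. If $i_0$ is large, then $\xi''\in U$. Since $\sqrt V$ is Lipschitz, $\xi''\in S(Ch_i^2)$.

Given $(\xi,\xi')$, the density of $\xi''$ is at most $Ch_i^{-d}$. Hence both $(\xi,\xi'')$ and $(\xi',\xi'')$ have joint densities at most $CA_0h_i^{-d}/|S_i|$. These densities are supported on pairs of points of $S(Ch_i^2)$ at distance at most $Ch_i$. On such pairs the weight in (2.2) is at least $ch_i^{-d}/|S_i|$, by (A.2). The triangle inequality proves (A.3).

*3. The ascent.* If $j<i_0$, the constant sequence is an ascent by (A.1). Let $j\ge i_0$ and draw $\omega_j\sim\nu_j$. Let $J$ be the largest $k\in[i_0,j]$ with $\omega_j\in S_k$, and put $J=0$ if there is none.

If $J=0$, keep the sequence constant. If $J=k\ge i_0$, draw the path $y_k,\dots,y_{i_0}$ from its conditional law given $y_k=\omega_j$, and put
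$$
\omega_i=\omega_j\ \ (i\ge k),\qquad\omega_i=y_i\ \ (i_0\le i<k),\qquad\omega_i=y_{i_0}\ \ (i<i_0).
$$
If $J=k$ with $i_0\le k<j$, then $\beta_jV(\omega_j)\ge2^{j-k-1}$. By step 1, for every $k\in[i_0,j]$, the law of $\omega_j$ restricted to $\{J=k\}$ is therefore at most $\epsilon_{j-k}$ times the uniform law on $S_k$, where
$$
\epsilon_r=C^{r+1}\exp(-c2^r),\qquad\sum_{r\ge0}\epsilon_r<\infty .
$$
The same domination holds for the law of the whole path.

We verify (3.2) separately on two events.

- On $\{J<i\}$ we have $\omega_{i-1}=\omega_j$ and $\beta_j\widetilde V(\omega_j)\ge c2^{j-i}$. By (A.1), the law of $\omega_{i-1}$ on this event is at most $C(\nu_i\wedge\nu_{i-1})$.
- On $\{J\ge i\}$, sum (3.5) over the values of $J$. For $i>i_0$, the point $\omega_{i-1}$ lies in $S(c_0h_i^2)$ and has density at most $CA_0/|S_i|$, so (A.2) applies. For $i\le i_0$ it equals $y_{i_0}$, which lies in $D\cap U$ and has density at most $CA_0$. On that set $\rho_i$ and $\rho_{i-1}$ are bounded below by a constant.

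Finally, $\omega_i\ne\omega_{i-1}$ is possible only if $J\ge i>i_0$. Apply (A.3) to the $N$ short moves, use the triangle inequality in $L^2$, and sum over $J$. This gives (3.3) with $K=CA_0N^2$. ∎

### A.3 Lower bounds: Proof of Proposition 3.6

For a bounded function $g$ on $D$, test ST with $f(x,j)=g(x)$ and PT with $f=\sum_jg(x_j)$. Level changes and swaps leave these functions unchanged. So (2.3) and (2.4) give
$$
\min\{CL\,\tau_{\rm ST},\ \tau_{\rm PT}\}\ge\frac{\operatorname{Var}_{\mu_n}g}{\max_j\mathcal E_j(g)} .\tag{A.4}
$$

**(a)** Let $s=n^{-1/q}$ and $g(x,z)=\gamma(z)=\max\{0,1-\|z\|/s\}$. Then $\operatorname{Var}_{\mu_n}g\ge c$ and $\mathcal E_0(g)\le Cs^q$. For all $\beta\ge0$ we have $Z_\beta\asymp(1+\beta)^{-2}$. At a level with inverse temperature $\beta$, the minimum of the two densities in (2.2) is thus at most
$$
C(1+\beta)^2\exp\big(-\beta(\|x\|^2+\|x'\|^2)/2\big).
$$
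The integral of this bound over $x,x'$ in the unit disc is at most $C$. The two-dimensional proposal density for $x$ is at most $h_j^{-2}$. Furthermore,
$$
\int(\gamma(z+\zeta)-\gamma(z))^2\,\mathrm dz\le Cs^{q-2}\|\zeta\|^2 .
$$
Averaging over $\zeta\sim\mathcal N(0,h_j^2I)$ gives $\mathcal E_j(g)\le Cs^{q-2}=Cn^{-1+2/q}$, whatever $h_j$ and $\beta_j$ are. Now apply (A.4).

**(b)** Write points as $y=(x,z)\in\mathbb R^{d-1}\times\mathbb R$. Choose integers $b_k$ growing so fast that the numbers $z_k=1/(3\log b_k)$ satisfy
$$
z_k^k=b_k^{-o(1)},\qquad 4z_{k+1}<b_k^{-4d}.
$$
Let $\chi\colon\mathbb R\to[0,1]$ be smooth, supported in $[1,4]$ and equal to one on $[2,3]$. Then $\psi(z)=\sum_kz_k^k\chi(z/z_k)$ is smooth.

Fix a point $y_*$ with $\|y_*\|=3$ and let $D=B(0,5)$. Choose a smooth $\ell$ with
$$
\ell=(\|x\|^2-\psi(z))^2+e^{-1/|z|}\ \text{ on }B(0,1),\qquad\ell=\|y\mp y_*\|^8\ \text{ on }B(\pm y_*,1),
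$$
and with $\ell>0$ elsewhere. Its zeros are $0$ and $\pm y_*$. Put $b=b_k$ and $n=b^4$.

The region where $2z_k\le z\le3z_k$ and $\big|\|x\|^2-z_k^k\big|\le b^{-1/2}$ has volume at least $b^{-1/2-o(1)}$. On this region $\ell\le2/b$. Therefore
$$
Z_\beta\ge b^{-1/2-o(1)},\qquad\beta\le b .
$$
At $\beta=n$, the part of $B(0,1)$ with $z\ge z_k$ contributes at most $e^{-b}$ to $Z_n$. The part with $0<z\le4z_{k+1}$ contributes at most $Cn^{-d}$. On the rest $\psi=0$, so it contributes at most $Cn^{-(d-1)/4}$. Each outer well contributes a term of order $n^{-d/8}$, so the outer wells dominate.

Let $g=\pm1$ on $B(\pm y_*,b^{-1/16})$ and $g=0$ elsewhere. Then $\operatorname{Var}_{\mu_n}g\to1$. For $\beta_j\le b$,
$$
\mathcal E_j(g)\le2\int g^2\,\mathrm d\nu_j\le b^{-d/16+1/2+o(1)} .
$$
For $\beta_j>b$, a move that changes $g$ either has an endpoint with $\ell\ge b^{-1/2}$ or has length at least $1/2$. Since $Z_\beta\ge c\beta^{-d/8}$, in this case $\mathcal E_j(g)$ is smaller than any power of $1/b$. Now apply (A.4).

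**(c)** Let $\varepsilon=6\sqrt{(\log n)/n}$ and $H=\{x:|\|x\|^2-1|\le\varepsilon\}$. Then $\mu_n(H^c)\le C/n$.

*1. Where a Gaussian meets the shell.* We claim that for every non-degenerate Gaussian vector $Y$ there is a point $t$ with
$$
\mathbb E\big[\min\{1,\|Y-t\|^2\}\,\mathbb 1_H(Y)\big]\le C(\log n)/\sqrt n .\tag{A.5}
$$
After a rotation, the coordinates $Y_l\sim\mathcal N(m_l,s_l^2)$ are independent. Let $\Lambda=\sqrt{2\log n}$. Put $t_l=0$ if $|m_l|\le2\Lambda s_l$, and $t_l=m_l$ otherwise.

Outside an event of probability at most $2d/n$, we have $|Y_l-m_l|\le\Lambda s_l$ for all $l$. In both cases this implies
$$
(Y_l-t_l)^2\le3\Lambda s_l|Y_l| .
$$
Given the other coordinates, the condition $Y\in H$ confines $Y_l^2$ to an interval $I$ of length $2\varepsilon$. The density of $Y_l$ is at most $1/s_l$, and $\int_{\{y^2\in I\}}|y|\,\mathrm dy\le2\varepsilon$. So each coordinate contributes at most $6\Lambda\varepsilon$, which proves (A.5). The point $t$ can be chosen as a measurable function $t(x)$ of $(m(x),\Sigma(x))$.

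*2. The test function.* Take four Lipschitz functions $\phi_1,\dots,\phi_4\colon\mathbb R^d\to[0,1]$ with disjoint supports, each equal to one near some point of the unit sphere. The four functions $\phi_r+\phi_r\circ t$ sum to at most $2$. So one of them, say $f=\phi+\phi\circ t$, has mean at most $1/2$ under $\mu_n$. Since $f\ge1$ on a set of probability at least $c$, its variance is at least $c/4$. Moreover,
$$
|f(x)-f(x')|\le|\phi(x')-\phi(t(x))|+|\phi(x)-\phi(t(x'))| .
$$
Let $F(\mathrm dx,\mathrm dx')$ be the stationary measure of accepted moves. It is symmetric, its marginals are at most $\mu_n$, and it is dominated by $\mu_n(\mathrm dx)\,\mathcal N(m(x),\Sigma(x))(\mathrm dx')$. By (A.5), the Dirichlet form of $f$ is at most
$$
C\int\min\{1,\|x'-t(x)\|^2\}\,\mathrm dF\le C\mu_n(H^c)+C\frac{\log n}{\sqrt n}\le C\frac{\log n}{\sqrt n}.
$$
This proves (c). ∎

### A.4 Existence of an atlas: Proof of Lemma 2.1

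We use Hironaka's theorem [12] in the following local form, see [1] and [24, Theorem 2.3].

*Let $F\not\equiv0$ be real analytic near $x_0$. Then there are a neighbourhood $W$ of $x_0$, a real analytic $d$-manifold $\mathcal M$ and a proper analytic map $\Phi\colon\mathcal M\to W$ that is an isomorphism over $W\setminus F^{-1}(0)$. Every point of $\mathcal M$ is the origin of coordinates in which $F\circ\Phi$ and $\det D\Phi$ are monomials times nowhere vanishing analytic functions.*

Fix $x_0\in R$. Consider the functions defining $D$, the analytic pieces of $V$, the pairwise differences of these pieces, and the coordinates of $x-x_0$. Let $F$ be the product of those among them that do not vanish identically near $x_0$. We take $W\subseteq U$. By unique factorization of analytic germs, each factor of $F$ also pulls back to a monomial times a nowhere vanishing function.

Let $W'$ be a compact neighbourhood of $x_0$ in $W$. Cover the compact set $\Phi^{-1}(R\cap W')$ by the interiors of finitely many small closed coordinate cubes centred in this set. By properness, these cubes contain the preimages of all points of $W'$ that are sufficiently close to $R$.

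Split each cube into orthants. On an open orthant $F\circ\Phi$ has no zeros, so $\Phi$ is injective there. Its image is either contained in $D$ or disjoint from $D$. We keep the orthants of the first kind and rescale them to $[0,1]^d$.

On each of them $V$ coincides with a single analytic piece, because $V$ is continuous and distinct pieces take distinct values there. This piece is not identically zero, since $|R|=0$. It vanishes at the image of the origin, so $a\ne0$. Covering $R$ by the interiors of finitely many sets $W'$ gives properties 1 and 2.

For $l$ as in property 3, we have $u_l\le2(u^a)^{1/(a_1+\dots+a_d)}$, and $\partial_l\Phi$ is bounded. So property 3 holds with $q$ equal to the maximum of $2$ and the sums $a_1+\dots+a_d$ over all charts.

Finally, let $R$ be finite and take $W$ small. Each coordinate of $\Phi-x_0$ is a monomial times a nowhere vanishing function. Hence
$$
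u_l\|\partial_l\Phi(u)\|\le C\|\Phi(u)-x_0\|\le C\,V(\Phi(u))^{1/q}\le C(u^a)^{1/q},
$$
which is the second claim. ∎
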